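\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sd}{\mathrm{sd}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The maximum symmetric difference of interval graphs\\ and box intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric difference of a graph measures how far its induced subgraphs can be from containing a pair of twins.
Its maximum over $n$-vertex interval graphs was known to lie between $\Omega(n^{1/4})$ and $O(n^{1/3})$.
We close this gap, left open by Dvo\v{r}\'ak, Folwarczn\'y, Opler, Pudl\'ak, \v{S}\'amal and Vu, by showing that the maximum is $\Theta(n^{1/3})$.
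We then solve the same problem in every fixed dimension: for intersection graphs of $n$ axis-parallel boxes in $\R^d$, the maximum is $\Theta\big(n^{(2d-1)^2/(4d^2-2d+1)}\big)$, while for unit boxes it is $\Theta(n^{1-1/d})$.
\end{abstract}

\section{Introduction}

A graph has symmetric difference at most $k$ if each of its induced subgraphs with more than one vertex contains two vertices that are distinguished by at most $k$ others.
This parameter has its origin in the study of implicit representations~\cite{ACLZ15} and received its name in~\cite{AAL21}.
It is a lower bound on twin-width~\cite{BKTW22}.
Repeatedly removing one of two nearly identical vertices also leads to compact encodings of graphs~\cite{BDSZ24} and to fast algorithms~\cite{BDPST26}.
It is therefore of interest to know how quickly the parameter can grow in classes where it is unbounded.

Interval graphs are one of the simplest such classes.
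Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev~\cite{DLMSZ24} proved that their symmetric difference is unbounded, by a construction that gives $\Omega(n^{1/4})$ on $n$ vertices.
Dvo\v{r}\'ak, Folwarczn\'y, Opler, Pudl\'ak, \v{S}\'amal and Vu~\cite{DFOPSV23} independently obtained $\Omega(n^{1/4})$ from another construction, and proved an upper bound of $O(n^{1/3})$.
They determined the order of growth for circular-arc graphs, which is $\sqrt n$, and left the gap for interval graphs open.
We close it with an explicit interval graph on $2k^3+2k^2$ vertices whose symmetric difference is at least~$k$.

The same question can be asked for intersection graphs of axis-parallel boxes in $\R^d$.
A box has $2d$ sides, so a standard packing argument (see, e.g.,~\cite{Hau95}) gives an upper bound of $O(n^{1-1/(2d)})$.
We show that this bound is not tight in any dimension, and that the maximum symmetric difference is
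\[
\Theta\Big(n^{\frac{p^2}{p^2+p+1}}\Big),\qquad\text{where } p=2d-1.
\]
For $d=1,2,3$, the exponent equals $1/3$, $9/13$ and $25/31$, respectively.
The saving over the packing bound comes from the leftmost boxes of a representation, whose left sides do little to tell them apart.
The main task is to construct families in which this is the only loss, simultaneously in all $2d$ directions.

We also consider unit boxes.
Their symmetric difference is bounded on the line~\cite{AAL21} and unbounded in the plane~\cite{DLMSZ24}.
We prove that its maximum in $\R^d$ has order $n^{1-1/d}$.

Section~\ref{sec:pre} fixes the terminology.
Section~\ref{sec:int} contains the construction for interval graphs.
The upper bound for boxes is proved in Section~\ref{sec:upper}, and the matching lower bound for $d\ge2$ in Section~\ref{sec:lower}.
Unit boxes are treated in Section~\ref{sec:unit}, and Section~\ref{sec:con} lists some remaining problems.

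\section{Preliminaries}
\label{sec:pre}

We consider finite simple graphs.
A vertex $w$ \emph{distinguishes} two vertices $u$ and $v$ if $w\notin\{u,v\}$ and $w$ is adjacent to exactly one of them.
We write $\sd(u,v)$ for the number of such vertices~$w$.
If $u,v,w$ are distinct, then every vertex other than $v$ that distinguishes $u$ and $w$ also distinguishes $v$ from one of them. Hence
\begin{equation}\label{eq:triangle}
\sd(u,w)\le \sd(u,v)+\sd(v,w)+1.
\end{equation}

\begin{definition}
A graph is \emph{$k$-separated} if it has at least two vertices and $\sd(u,v)\ge k$ for all distinct vertices $u$ and~$v$.
The \emph{symmetric difference} $\sd(G)$ of a graph $G$ is the largest $k$ for which $G$ has a $k$-separated induced subgraph, or $0$ if $G$ has only one vertex.
\end{definition}

A \emph{box} in $\R^d$ is a product of $d$ closed bounded intervals, and a \emph{unit box} is a translate of $[0,1]^d$.
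We allow an interval to be a single point. This does not affect the class of intersection graphs, since all boxes of a finite family can be slightly enlarged without creating new intersections.
We identify a family of boxes with its intersection graph.

Let $s_d(n)$ be the maximum symmetric difference of a family of $n$ boxes in $\R^d$, and let $u_d(n)$ be the corresponding maximum for unit boxes.
In particular, $s_1(n)$ is the maximum over interval graphs.
Adding a box cannot decrease the symmetric difference, so both functions are non-decreasing in~$n$.
Throughout, $d$ is fixed, $p=2d-1$, and the constants in asymptotic notation may depend on~$d$.

A \emph{direction} is one of the $2d$ vectors $\pm e_1,\ldots,\pm e_d$, where $e_1,\ldots,e_d$ is the standard basis.
A box $Y$ lies \emph{beyond} a box $X$ in direction $\nu$ if $\langle y,\nu\rangle>\langle x,\nu\rangle$ for all $x\in X$ and $y\in Y$.
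Thus $X$ and $Y$ are disjoint if and only if $Y$ lies beyond $X$ in some direction.

\section{Interval graphs can have symmetric difference $\Omega(n^{1/3})$}
\label{sec:int}

Like the construction in~\cite{DLMSZ24}, the one below takes its pairs of endpoints from a lattice.
It has two families of long intervals, each of which tells the members of the other apart.
A shift of the inner endpoint of a long interval by a single position is already noticed by $k$ intervals, while the outer endpoint has to move by $k$ positions.

\begin{theorem}\label{thm:int}
For every integer $k\ge2$, there is a $k$-separated interval graph with $2k^3+2k^2$ vertices.
\end{theorem}

\begin{proof}
Let $m=k^2$, and let $I_j=\{jm,\ldots,jm+m-1\}$ for $j=0,1,2$.
The graph consists of the following four families:
\begin{align*}
A&=\{[x,x]\mid x\in I_0\}, &
B&=\{[l,r]\mid l\in I_0,\ r\in I_1,\ l\equiv r+1 \!\!\pmod k\},\\
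D&=\{[x,x]\mid x\in I_2\}, &
C&=\{[l,r]\mid l\in I_1,\ r\in I_2,\ l\equiv r+1 \!\!\pmod k\}.
\end{align*}
Each $I_j$ has $k$ elements in every residue class modulo~$k$.
Therefore exactly $k$ members of $B$ start at each point of $I_0$, and exactly $k$ end at each point of~$I_1$.
The analogous statement holds for~$C$.
In particular, $|B|=|C|=k^3$ and $|A|=|D|=k^2$.
Both $B$ and $C$ are cliques, since their members contain $m$ and $2m$, respectively.

Let $u$ and $v$ be distinct intervals of the graph.
The reflection $x\mapsto 3m-1-x$ exchanges $A$ with $D$ and $B$ with $C$, so it suffices to find $k$ distinguishing intervals in the following cases.

\medskip
\noindent{\it Case 1: $u,v\in A$.}
Let $u=[x,x]$ and $v=[y,y]$ with $x<y$.
The $k$ members of $B$ starting at $y$ meet $v$ and miss~$u$.

\medskip
\noindent{\it Case 2: $u,v\in B$.}
Let $u=[l,r]$ and $v=[l',r']$ with $r\le r'$.
If $r<r'$, then the $k$ members of $C$ starting at $r'$ meet $v$ and miss~$u$.
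If $r=r'$, then $l-l'$ is a non-zero multiple of $k$, and $u$ and $v$ are distinguished by $|l-l'|\ge k$ members of~$A$.

\medskip
\noindent{\it Case 3: $u\in A$ and $v\notin A$.}
No member of $C$ meets $u$, so it is enough to find $k$ neighbours of $v$ in~$C$.
If $v\in B$, take the members of $C$ starting at~$m$.
If $v\in C$, take the other $k^3-1\ge k$ members of~$C$.
If $v=[x,x]\in D$, take the members of $C$ ending at~$x$.

\medskip
\noindent{\it Case 4: $u\in B$ and $v\in C$.}
If $u$ ends at $2m-1$, then its left endpoint is divisible by $k$ and hence is at most $m-k$.
So $u$ meets at least $k$ members of $A$, none of which meets~$v$.
If $v$ starts at $2m-1$, then the members of $B\setminus\{u\}$ ending before $2m-1$ meet $u$ and miss $v$, and there are at least $k(m-1)-1\ge k$ of them.
If neither of these holds, then the $k$ members of $C$ starting at $2m-1$ are different from $v$, meet $v$ and miss~$u$.
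\end{proof}

\section{Box intersection graphs have symmetric difference $O\big(n^{p^2/(p^2+p+1)}\big)$}
\label{sec:upper}

For $d=1$, the bound of this section is due to Dvo\v{r}\'ak et al.~\cite{DFOPSV23}.
We begin by bounding the number of distinguishing boxes by a Manhattan distance, as is done for intervals in~\cite{DLMSZ24}.
Given a family $\cY$ of boxes, a box $X$ and a direction $\nu$, let $f_\nu(X)$ denote the number of members of $\cY$ that lie beyond $X$ in direction~$\nu$.

\begin{lemma}\label{lem:manhattan}
Two boxes $X$ and $X'$ are distinguished by at most $\sum_\nu|f_\nu(X)-f_\nu(X')|$ members of~$\cY$.
\end{lemma}

\begin{proof}
A distinguishing box lies, in some direction $\nu$, beyond exactly one of $X$ and~$X'$.
For a fixed $\nu$, the members of $\cY$ beyond $X$ and those beyond $X'$ form two sets, one of which contains the other.
These sets therefore differ in $|f_\nu(X)-f_\nu(X')|$ elements.
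\end{proof}

If one direction contributes little to this sum, then only $p$ directions remain to keep the boxes apart.

\begin{lemma}\label{lem:packing}
Let $\cF$ be a $k$-separated family of boxes in $\R^d$, where $k\ge1$, and let $\cX,\cY\subseteq\cF$.
Suppose that $\cY$ contains every box of $\cF$ that meets a member of $\cX$, and that $f_{-e_1}(X)\le k/2$ for all $X\in\cX$. Then
\[
|\cX|\le\Big(\frac{2p\,|\cY|}{k}+1\Big)^{p}.
\]
\end{lemma}

\begin{proof}
Label each $X\in\cX$ with the $p$ integers $\lfloor 2pf_\nu(X)/k\rfloor$, $\nu\ne-e_1$.
There are at most $(2p|\cY|/k+1)^p$ possible labels.
Suppose that two members $X,X'$ of $\cX$ have the same label.
All boxes of $\cF$ distinguishing them belong to $\cY$, so Lemma~\ref{lem:manhattan} gives
$\sd(X,X')<k/2+p\cdot k/(2p)=k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $d\ge1$, we have $s_d(n)=O\big(n^{p^2/(p^2+p+1)}\big)$.
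\end{theorem}

\begin{proof}
Let $\cF$ be a $k$-separated family of at most $n$ boxes, where $k$ is large. Note that $|\cF|\ge k+2$.
We refer to the endpoints of the projection of a box on the first axis as its left and right ends.

Let $\cX_0$ consist of $\lfloor k/2\rfloor$ boxes with the smallest right ends, and let $z$ be the largest of these right ends.
Let $\cX_1$ consist of all boxes of $\cF$ whose left end is at most~$z$.
Then $\cX_1$ contains $\cX_0$ and every box meeting a member of~$\cX_0$.
Moreover, a box lying beyond a member of $\cX_1$ in direction $-e_1$ has right end less than $z$, and so belongs to~$\cX_0$.

Consequently, Lemma~\ref{lem:packing} applies both to $(\cX,\cY)=(\cX_0,\cX_1)$ and to $(\cX,\cY)=(\cX_1,\cF)$. It yields
\begin{equation}\label{eq:twice}
|\cX_1|\ge\frac{k}{2p}\Big(\lfloor k/2\rfloor^{1/p}-1\Big)
\qquad\text{and}\qquad
n\ge\frac{k}{2p}\Big(|\cX_1|^{1/p}-1\Big).
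\end{equation}
Thus $|\cX_1|=\Omega(k^{1+1/p})$ and $n=\Omega(k^{1+1/p+1/p^2})$, which is the required bound.
\end{proof}

For $p=1$, the inequalities~\eqref{eq:twice} give $n\ge(1-o(1))k^3/8$.
Together with Theorem~\ref{thm:int}, this settles the problem for interval graphs.

\begin{corollary}\label{cor:int}
The maximum symmetric difference of an $n$-vertex interval graph is $\Theta(n^{1/3})$. More precisely,
\[
(2^{-1/3}-o(1))\,n^{1/3}\le s_1(n)\le(2+o(1))\,n^{1/3}.
\]
\end{corollary}

\section{The upper bound is tight in every dimension}
\label{sec:lower}

In this section, $d\ge2$.
We build a family out of a bounded number of clusters, each consisting of perturbations of one box.
Two boxes of the same cluster will be distinguished by boxes of a neighbouring cluster.
The first lemma shows that pairs from different clusters need no attention.

\begin{lemma}\label{lem:clean}
Let $G$ be a graph whose $N$ vertices are partitioned into $c<N$ classes, and let $k\ge48c^3\ln N$.
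If $\sd(u,v)\ge k$ for all distinct $u,v$ in the same class, then $\sd(G)\ge k/(6c^3)$.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $V(G)$ in which distinct $u$ and $v$ are adjacent if $\sd(u,v)<k/3$ in~$G$.
No edge of $H$ lies within a class.
Since $k\ge3$, inequality~\eqref{eq:triangle} shows that no vertex has two $H$-neighbours in the same class.
Hence every closed neighbourhood $N_H[v]$ has at most $c$ elements.

Give the vertices independent uniform weights from $[0,1]$, and \emph{keep} a vertex $v$ if it has the smallest weight in $N_H[v]$.
Each vertex is kept with probability at least $1/c$, and with probability~$1$ no two kept vertices are adjacent in~$H$.

Consider a set $W$ of at least $k/3$ vertices.
At most $c^2$ vertices are within distance $2$ of a given vertex in~$H$.
We can therefore choose greedily at least $k/(3c^2)$ vertices of $W$ whose closed $H$-neighbourhoods are pairwise disjoint.
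These vertices are kept independently, and the expected number kept is at least $k/(3c^3)$.
By the Chernoff bound, a sum of independent indicator variables with mean $\theta$ is less than $\theta/2$ with probability at most $e^{-\theta/8}$.
So the probability that fewer than $k/(6c^3)$ vertices of $W$ are kept is at most $e^{-k/(24c^3)}\le N^{-2}$.

Apply this to the set of vertices distinguishing $u$ and $v$ in $G$, for every pair $u,v$ that is non-adjacent in~$H$.
There are fewer than $N^2$ such pairs, so for some choice of distinct weights each of them is distinguished by at least $k/(6c^3)$ kept vertices.
At least one such pair exists, because $c<N$.
As $k/(6c^3)\ge2$, at least two vertices are kept, and the kept vertices induce a $k/(6c^3)$-separated graph.
\end{proof}

We now define the clusters. Fix an integer $b\ge2$.
A \emph{shape} is a box $T=\prod_{i=1}^d[l_i,r_i]$ with integers $l_i<r_i$.
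A \emph{box of shape $T$} is a box
\[
\prod_{i=1}^d\big[\,b\,l_i+x_{-e_i},\ b\,r_i+x_{e_i}\big],
\]
where the \emph{offsets} $x_\nu$, one for each direction $\nu$, belong to $\{0,\ldots,b-1\}$.
Two shapes \emph{overlap} in a coordinate if their intervals in that coordinate share a segment of positive length.
A shape $T'=\prod_i[l'_i,r'_i]$ \emph{faces} $T$ in direction $e_i$ (resp.\ $-e_i$) if $l'_i=r_i$ (resp.\ $r'_i=l_i$) and the two shapes overlap in all other coordinates.

\begin{definition}
Let $T$ be a shape. For each direction $\nu$, let $\rho_\nu$ be a positive divisor of $b$, and suppose that $\rho_{\nu_0}=b$ for some fixed direction~$\nu_0$.
The \emph{cluster} of shape $T$ with \emph{resolutions} $\rho_\nu$ consists of all boxes of shape $T$ whose offsets satisfy
\[
x_\nu\equiv x_{\nu_0}\pmod{b/\rho_\nu}\qquad\text{for every direction }\nu.
\]
\end{definition}

This cluster has $\prod_\nu\rho_\nu$ members.
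Adding $1$ modulo $b$ to all offsets permutes them, so each offset takes each of its $b$ values equally often.
We say that one cluster faces another if this is true of their shapes.

\begin{lemma}\label{lem:face}
Let $\cF$ be a disjoint union of clusters, and let $\cX$ be one of them, with resolutions~$\rho_\nu$.
Suppose that for every direction $\nu$ with $\rho_\nu>1$, some cluster of $\cF$ of size at least $k\rho_\nu$ faces $\cX$ in direction~$\nu$.
Then any two members of $\cX$ are distinguished by at least $k$ members of~$\cF$.
\end{lemma}

\begin{proof}
Let $X,X'\in\cX$ be distinct, with offsets $x_\nu$ and~$x'_\nu$.
There is a direction $\nu$ with $\rho_\nu>1$ and $|x_\nu-x'_\nu|\ge b/\rho_\nu$.
Indeed, if $x_{\nu_0}\ne x'_{\nu_0}$, we take $\nu=\nu_0$.
Otherwise we take any $\nu$ with $x_\nu\ne x'_\nu$, and then $|x_\nu-x'_\nu|$ is a positive multiple of $b/\rho_\nu$ smaller than~$b$.

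Let $\cY$ be a cluster of size at least $k\rho_\nu$ facing $\cX$ in this direction $\nu=\pm e_i$, and let $Y\in\cY$ have offsets~$y_\mu$.
In each coordinate other than $i$, the two shapes share a segment $[z,z+1]$ with $z$ an integer, so the projections of $X$, $X'$ and $Y$ all contain the point $b(z+1)$.
Hence $Y$ meets $X$ if and only if $y_{-\nu}\le x_\nu$ when $\nu=e_i$, and if and only if $y_{-\nu}\ge x_\nu$ when $\nu=-e_i$.
The same holds for~$X'$.
Thus there are $|x_\nu-x'_\nu|$ values of $y_{-\nu}$ for which $Y$ distinguishes $X$ and~$X'$.
Each value is taken by $|\cY|/b$ members of $\cY$, which gives at least $(b/\rho_\nu)(k\rho_\nu/b)=k$ distinguishing boxes.
\end{proof}

It remains to find finitely many clusters, all of which satisfy the hypothesis of Lemma~\ref{lem:face}.
An outermost side is faced by nothing and must have resolution~$1$, which limits the size of its cluster.
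To get around this, we place a row of $p+1$ clusters in each direction, with sizes increasing geometrically towards the origin.
The remaining clusters take care of the other sides of these rows and of each other.

\begin{theorem}\label{thm:lower}
For every $d\ge2$, we have $s_d(n)=\Omega\big(n^{p^2/(p^2+p+1)}\big)$.
\end{theorem}

\begin{proof}
For an integer $q\ge2$, let
\[
a=q^{p},\qquad b=q^{p+1},\qquad k=q^{p^2},
\qquad\text{so that}\qquad
a^p=k,\qquad b^p=ka,\qquad qb^p=kb.
\]
We say that a shape is $[s,t]$ \emph{along} a direction $\nu$ if its image under $x\mapsto\langle x,\nu\rangle$ is $[s,t]$.
Let $\cF$ be the disjoint union of the following clusters, for all directions $\mu,\nu$ and all $j\in\{0,\ldots,p\}$.
\begin{itemize}
\item The shape of $K$ is $[-2,2]^d$.
Its resolution is $q$ in one arbitrarily chosen direction and $b$ in the others. So $|K|=kb$.

\item The shape of $D_\mu$ is $[2,3]$ along $\mu$ and $[-1,1]$ in the other coordinates.
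Its resolutions are those of $K$. So $|D_\mu|=kb$.

\item For $\mu\perp\nu$, the shape of $M_{\mu,\nu}$ is $[2,3]$ along $\mu$, $[-1,p+4]$ along $\nu$, and $[-1,1]$ in the other coordinates.
Its resolution is $1$ in direction $\nu$ and $b$ in the others. So $|M_{\mu,\nu}|=ka$.

\item The shape of $L_{\nu,j}$ is $[1,j+3]$ along $\nu$ and $[-3,3]$ in the other coordinates.
Its resolution is $q$ in direction $\nu$ and $b$ in the others. So $|L_{\nu,j}|=kb$.

\item The shape of $S_{\nu,j}$ is $[j+3,j+4]$ along $\nu$ and $[-2,2]$ in the other coordinates.
Its resolution is $q^{p-j}$ in direction $\nu$, $b$ in direction $-\nu$, and $a$ in the other $p-1$ directions.
So $|S_{\nu,j}|=q^{p-j}\,b\,a^{p-1}=kq^{p+1-j}$. In particular, $|S_{\nu,0}|=kb$.
\end{itemize}

For each cluster and each direction of resolution greater than $1$, Table~\ref{tab:face} names a cluster facing it in that direction.

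\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Cluster & Direction & Resolution & Facing cluster & Its size\\
\hline
$K$ & any $\lambda$ & at most $b$ & $D_\lambda$ & $kb$\\
\hline
 & $\mu$ & at most $b$ & $S_{\mu,0}$ & $kb$\\
$D_\mu$ & $-\mu$ & at most $b$ & $K$ & $kb$\\
 & $\lambda\perp\mu$ & at most $b$ & $L_{\lambda,0}$ & $kb$\\
\hline
 & $\mu$ & $b$ & $S_{\mu,0}$ & $kb$\\
$M_{\mu,\nu}$ & $-\mu$ & $b$ & $K$ & $kb$\\
 & $\lambda\perp\mu$, $\lambda\ne\nu$ & $b$ & $L_{\lambda,0}$ & $kb$\\
\hline
 & $\nu$ & $q$ & $S_{\nu,j}$ & $kq^{p+1-j}$\\
$L_{\nu,j}$ & $-\nu$ & $b$ & $D_\mu$ for any $\mu\perp\nu$ & $kb$\\
 & $\lambda\perp\nu$ & $b$ & $S_{\lambda,0}$ & $kb$\\
\hline
 & $\nu$ (if $j<p$) & $q^{p-j}$ & $S_{\nu,j+1}$ & $kq^{p-j}$\\
$S_{\nu,j}$ & $-\nu$ & $b$ & $L_{\nu,j}$ & $kb$\\
 & $\lambda\perp\nu$ & $a$ & $M_{\lambda,\nu}$ & $ka$\\
\hline
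\end{tabular}
\caption{The facing clusters in the proof of Theorem~\ref{thm:lower}.}
\label{tab:face}
\end{table}

In every row of the table, the second shape begins, in the given direction, exactly where the first one ends.
We check that they overlap in each of the other coordinates.
In such a coordinate, either both intervals contain $[-1,1]$, or, up to a reflection, they form one of the following pairs:
\begin{itemize}
\item $[2,3]$ and $[-3,3]$, which occurs when a $D$- or $M$-cluster is paired with an $L$-cluster;
\item $[1,j+3]$ and $[-2,2]$, which occurs for $L_{\nu,j}$ and $S_{\lambda,0}$;
\item $[j+3,j+4]$ and $[-1,p+4]$, which occurs for $S_{\nu,j}$ and $M_{\lambda,\nu}$.
\end{itemize}
Each of these pairs shares a segment of length~$1$.
Furthermore, in every row the size of the facing cluster is at least $k$ times the resolution.
By Lemma~\ref{lem:face}, any two boxes in the same cluster are distinguished by at least $k$ boxes of~$\cF$.

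The number $c$ of clusters depends only on $d$, and
\[
kb\le|\cF|\le ckb=c\,q^{p^2+p+1}.
\]
For large $q$, we thus have $c<|\cF|$ and $k\ge48c^3\ln|\cF|$, and Lemma~\ref{lem:clean} gives $\sd(\cF)\ge q^{p^2}/(6c^3)$.
Given a large $n$, take $q=\lfloor(n/c)^{1/(p^2+p+1)}\rfloor$.
Then $|\cF|\le n$, and the theorem follows because $s_d$ is non-decreasing.
\end{proof}

Theorems~\ref{thm:int}, \ref{thm:upper} and~\ref{thm:lower} combine into our main result.

\begin{corollary}\label{cor:main}
For every fixed $d\ge1$, the maximum symmetric difference of an intersection graph of $n$ boxes in $\R^d$ is
$\Theta\big(n^{(2d-1)^2/(4d^2-2d+1)}\big)$.
\end{corollary}

\section{The maximum for unit boxes is $\Theta(n^{1-1/d})$}
\label{sec:unit}

Opposite sides of a unit box move together.
This halves the number of parameters, and it also removes the loss at the boundary, since a shift only needs to be noticed on one of the two sides.

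\begin{theorem}\label{thm:unit}
For every $d\ge2$, we have $u_d(n)=\Theta(n^{1-1/d})$.
\end{theorem}

\begin{proof}
Let $\cY$ be a $k$-separated family of $N\le n$ unit boxes, where $k\ge1$, and define $f_\nu$ as in Section~\ref{sec:upper}.
Both $f_{-e_i}(X)$ and $f_{e_i}(X)$ depend only on the $i$th coordinate of the centre of $X$, the first being non-decreasing and the second non-increasing.
Put $g_i=N+f_{-e_i}-f_{e_i}$, so that $0\le g_i\le 2N$.
Lemma~\ref{lem:manhattan} then reads $\sd(X,X')\le\sum_i|g_i(X)-g_i(X')|$.
It follows that the vectors $(\lfloor d\,g_i(X)/k\rfloor)_{i=1}^d$, $X\in\cY$, are pairwise distinct.
As $k\le N$, we obtain $N\le(2dN/k+1)^d\le((2d+1)N/k)^d$, and hence $k\le(2d+1)n^{1-1/d}$.

For the lower bound, take the cubes $u+[0,m]^d$ with $u\in\{0,\ldots,2m\}^d$, which become unit boxes after scaling.
The cubes indexed by $u$ and $w$ meet if and only if $\|u-w\|_\infty\le m$.
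Let $u$ and $v$ differ in coordinate~$i$.
Reflecting this coordinate and exchanging $u$ and $v$ if necessary, we may assume that $u_i<v_i$ and $u_i<m$.
Consider the indices $w$ with $w_i=u_i+m+1$ and $|w_j-v_j|\le m$ for all $j\ne i$.
There are at least $(m+1)^{d-1}$ of them.
Since $u_i<v_i\le2m$, we have $|w_i-v_i|\le m$, so their cubes meet that of $v$ and miss that of~$u$.
At most one of these indices is $v$ itself.
Therefore $u_d\big((2m+1)^d\big)\ge(m+1)^{d-1}-1$, and the bound for all $n$ follows by monotonicity.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have determined, up to a constant factor, the maximum symmetric difference of box and unit box intersection graphs in every fixed dimension.
Table~\ref{tab:summary} collects the orders of growth.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\R^1$ & $\R^2$ & $\R^3$ & $\R^d$\\
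\hline
unit boxes & bounded~\cite{AAL21} & $n^{1/2}$ & $n^{2/3}$ & $n^{1-1/d}$ (Theorem~\ref{thm:unit})\\
\hline
all boxes & $n^{1/3}$ & $n^{9/13}$ & $n^{25/31}$ & $n^{(2d-1)^2/(4d^2-2d+1)}$ (Corollary~\ref{cor:main})\\
\hline
\end{tabular}
\caption{The order of the maximum symmetric difference of $n$ boxes.}
\label{tab:summary}
\end{table}

The leading constants remain unknown.
In particular, does $s_1(n)/n^{1/3}$ converge?
By Corollary~\ref{cor:int}, the limit would lie between $2^{-1/3}$ and~$2$.

The upper bound for boxes rests on the fact that a representation has a leftmost part.
Trapezoid graphs and intersection graphs of disks share this feature, and we ask for the order of the maximum symmetric difference in these two classes.

\end{document}
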